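\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,array}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\as}{\alpha_s}
\newcommand{\ord}{{\cal O}}

\begin{document}

\title{Gauge link dependence of T-even TMDs at leading twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gauge links in transverse momentum dependent parton distributions (TMDs) follow the color flow of the hard process. Boer, Buffing and Mulders traced the resulting process dependence of unpolarized TMDs to double gluonic pole matrix elements, which remained unknown functions. We calculate these functions in QCD at small transverse separation. For any hard process, the twist-two matching coefficients agree with those of semi-inclusive deep inelastic scattering through order $\as^2$. At the next order they differ by $-\zeta_3\as^3\Delta\,P(z)/4\pi$, where $P$ is the lowest order splitting function and $\Delta$ is a color factor that we give for all quark and gluon channels. This extends the three-loop matching of unpolarized, helicity and transversity TMDs from simple staples to the links of arbitrary processes, and shows that universality fails already at leading twist. The rapidity evolution becomes link dependent at the same order. The leading-twist $p_T$-width and the matching of linearly polarized gluons remain universal through three loops. We also explain why the effect is not seen in squared two-loop splitting amplitudes in four dimensions.
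\end{abstract}

\maketitle

\section{Introduction}

A transverse momentum dependent parton distribution (TMD) is defined only after a gauge link has been specified. The link is a future-pointing staple in semi-inclusive deep inelastic scattering (SIDIS) and a past-pointing one in the Drell-Yan process (DY)~\cite{staples}. With color in both the initial and the final state it also contains Wilson loops~\cite{BMP,BM}. The link dependence can be organized by the number of gluonic poles, which are gluon fields with vanishing longitudinal momentum~\cite{BMM}. Boer, Buffing and Mulders~\cite{BBM} showed that this applies even to the unpolarized TMD,
\be
f_1^{[U]}=f_1+\sum_c C^{[U]}_{GG,c}\,\delta f_1^{(Bc)}+\ldots ,
\label{e:BBM}
\ee
with two double gluonic pole functions $\delta f_1^{(Bc)}$ for quarks and four for gluons. Their analysis does not determine these functions, and they proposed lattice calculations to find out whether they matter.

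Link dependence of unpolarized TMDs has been demonstrated in spectator models~\cite{models} and for dense targets at small $x$~\cite{smallx}. In the latter context the gluon operators needed for arbitrary processes have been listed~\cite{BKK} and decomposed into irreducible color channels~\cite{CKS}. At small transverse separation $b$ one can ask the question without a model, because TMDs are then matched perturbatively onto collinear distributions. The matching coefficients are known through order $\as^3$ for unpolarized~\cite{N3LO} and polarized~\cite{Zhu} partons, as is the Collins-Soper kernel~\cite{CS3}. These results are for simple staples.

Strict collinear factorization is violated in spacelike splittings~\cite{CFR}, and for this reason Catani and Dhani~\cite{CD} expected the matching coefficients to become process dependent at some order beyond $\as^2$. The two-loop spacelike splitting amplitudes have since been obtained in ${\cal N}=4$ Yang-Mills theory~\cite{Henn} and in QCD~\cite{BFY}, most recently to all orders in the dimensional regulator $\epsilon$~\cite{BHNS}. Their process dependent terms were found to cancel in the color-summed squared amplitudes through order $\epsilon^0$~\cite{Henn,BFY}. One-loop double emission remained as another possible source at order $\as^3$~\cite{CDR}. To our knowledge, no link dependent term of a twist-two matching coefficient has been calculated.

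In this paper we obtain the complete link dependence at order $\as^3$. For a parton $a$ that carries a fraction $0<z<1$ of the momentum of a parton $j$, the matching coefficients satisfy
\be
I^{[U]}_{aj}(z,b)-I^{[+]}_{aj}(z,b)
=-\frac{\zeta_3\,\as^3}{4\pi}\,\Delta^{[U]}_{aj}\,P_{aj}(z)+\ord(\as^4).
\label{e:main}
\ee
Here $[+]$ is the SIDIS staple in the representation of $a$, and $\Delta^{[U]}_{aj}$ is the color factor in Eq.~\ref{e:Delta}. It is nonzero for most color channels. We also find the leading term for any larger even number of gluonic poles, that is, for the dots in Eq.~\ref{e:BBM}.

No three-loop graphs have to be evaluated. We expand the link in the logarithm of the Wilson loop. Time reversal removes the linear term, and the quadratic term starts at order $\as^3$, where it follows from a tree graph in a classical field. The tools are borrowed from high-energy scattering: the logarithm of a Wilson line as a source term~\cite{JJV} and as an expansion variable~\cite{CH}, and eikonal propagation through a shock wave~\cite{shock}. The effect itself is a non-Abelian analogue of the Coulomb correction of Bethe and Maximon~\cite{BetheMaximon}, which is also known to be lost if one squares Coulomb amplitudes before integrating with a regulator~\cite{LM}. In QED, Coulomb corrections were related to the Wilson loop in a photon TMD in Ref.~\cite{SZZZ}.

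\section{Definitions and gluonic pole expansion of TMD correlators\label{s:def}}

Let $n$ be the light-like direction of the links, with $p^+=p\cdot n$. Transverse vectors are Euclidean. The gauge group is SU($N$), with $\Tr\,t^ct^d=\delta^{cd}/2$. The color representation of a parton $a$ has generators $T_a^c$, Casimir $C_a$ and dimension $d_a$. We write $\phi$ for the good component of the quark field or for $F^{n\alpha}$, and consider
\be
\Phi^{[U]}(x,b)\propto\int d\xi^-\,e^{ixP^+\xi^-}
\langle P|\phi^\dagger(0)\,U\,\phi(\xi)|P\rangle\Big|_{\xi^+=0,\ \xi_T=b}.
\label{e:corr}
\ee
Spin indices are left open, and the normalization is such that a free parton has $f_1=\delta(1-x)$. The TMDs in $b$ space are denoted by $\tilde f_1$, etc. As usual, Eq.~\ref{e:corr} is evaluated as a sum of cut graphs in $4-2\epsilon$ dimensions. The fields at transverse position $b$ belong to the amplitude and those at $0$ to its conjugate.

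In a covariant gauge the transverse links at infinity can be dropped. We transport all color indices to $\xi^-=-\infty$ by defining
\be
\chi(\xi)=U^{[n]}_{[-\infty,\xi]}\,\phi(\xi),\qquad
V(y)=U^{[n]}_{[+\infty,-\infty]}\Big|_{\xi_T=y},\qquad
W=V^\dagger(0)V(b)\equiv e^{2i\Theta^ct^c}.
\ee
Between $\chi^\dagger(0)$ and $\chi(\xi)$ the staple $U^{[-]}$ becomes $1$ and the staple $U^{[+]}$ becomes $W$. The logarithm $\Theta$ is well defined as a power series in the gluon field. It carries no plus momentum. For small $b$ it reduces, up to a sign convention, to $b\cdot G$, where $G^\alpha$ is the gluonic pole operator of Ref.~\cite{BBM}.

Consider a hard process in which $a$ collides with a particle in the color representation $r$. The rule of Ref.~\cite{BMP} is to insert into the color sum a staple $U^{[+]}$ for every outgoing parton and $U^{[-]\dagger}$ for the incoming one. The hard amplitude $M$ commutes with color rotations, so the outgoing staples can be moved through it onto $a\otimes r$. This gives
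\be
U=d_a\,\Tr_r\big[H\,(W_a\otimes W_r)\big],\qquad H=\frac{M^\dagger M}{\Tr\,M^\dagger M},
\label{e:link}
\ee
for any number of outgoing partons. Here $W_a$ is $W$ in the representation of $a$. We will only use that $H$ is invariant and has unit trace, so that $d_a\Tr_rH=1$ by Schur's lemma.

We expand around the link $e^{i\Theta\cdot T_a}$, which lies halfway between the two staples:
\be
U=d_a\,\Tr_r\big[H\,e^{i\Theta\cdot(T_a+2T_r)}\big]\,e^{i\Theta\cdot T_a}
=\sum_{m=0}^\infty\frac{i^m}{m!}\,Q_{[U]}^{c_1\ldots c_m}\,\Theta^{c_1}\cdots\Theta^{c_m}\,e^{i\Theta\cdot T_a}.
\label{e:expansion}
\ee
Each $Q^{c_1\ldots c_m}_{[U]}$ is a numerical invariant tensor, symmetric in its upper indices and a matrix in the color of $a$. These tensors are the gluonic pole factors of the process. In particular,
\be
Q^{cd}_{[U]}=d_a\,\Tr_r\big[H\,(T_a+2T_r)^{(c}(T_a+2T_r)^{d)}\big],\qquad
Q^{cd}_{[\pm]}=T_a^{(c}T_a^{d)},
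\label{e:Q2}
\ee
where parentheses denote the average over orderings. Inserting Eq.~\ref{e:expansion} into the correlator gives
\be
\Phi^{[U]}=\Phi_0+\Phi_1^{[U]}+\Phi_2^{[U]}+\ldots ,
\label{e:series}
\ee
in which every term is gauge invariant and $\Phi_0$ is universal.

We need one known result. Parity, time reversal and hermiticity imply that T-even TMDs do not change when future- and past-pointing staples are interchanged~\cite{staples,BM,BMM}. We use the three cases
\be
f^{[+]}=f^{[-]},\qquad f^{g[+,+]}=f^{g[-,-]},\qquad f^{g[+,-]}=f^{g[-,+]},
\label{e:PT}
\ee
where $f$ is any of $f_1$, $g_1$, $h_1$, $h_{1T}^\perp$ and $f^g$ is any of $f_1^g$, $g_1^g$, $h_1^{\perp g}$.

The matching coefficients are defined by
\be
\tilde f^{[U]}_a(x,b)=\sum_j\int_x^1\frac{dz}{z}\,I^{[U]}_{aj}(z,b)\,f_j(x/z)\equiv\sum_j I^{[U]}_{aj}\otimes f_j ,
\label{e:OPE}
\ee
up to power corrections in $b$. They are obtained in the standard way, by taking as the target a massless parton $j$ without transverse momentum. For all links we use the ultraviolet and soft factors of the staple $[+]$. The dependence on this choice is discussed in section~\ref{s:mom}.

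\section{Gluonic pole matrix elements in a parton target\label{s:calc}}

In this section we show that $\Phi_m$ is of order $\as^{m+1}$ for $m\geq1$, calculate that order, and derive Eq.~\ref{e:main}.

Graphs in which no parton crosses the cut fall apart into pieces that each involve only one transverse position. Their integrals are scaleless and vanish. This disposes of the vacuum graphs and of the purely virtual corrections at $z=1$, and we take $0<z<1$ from now on.

Let $Z_Q(\lambda)$ be the correlator of the operator $\chi^\dagger(0)\,Q\,e^{i\lambda\cdot\Theta}\chi(\xi)$, where $Q$ is a constant color matrix and the $\lambda^c$ are numbers. Derivatives with respect to $\lambda$ generate all the symmetric products in Eq.~\ref{e:expansion}. We treat $\lambda\cdot\Theta$ as part of the action. After all fields are rescaled by $1/g$, the operator $\Theta$ is independent of $g$ and the QCD action has an overall factor $1/g^2$. The loop expansion is therefore an expansion in $g^2$ at fixed $g^2\lambda$. For $z<1$ at least one parton has to be emitted, so
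\be
Z_Q(\lambda)=\as\,Z^{(1)}_Q(\as\lambda)+\as^2\,Z_Q^{(2)}(\as\lambda)+\ldots .
\label{e:counting}
\ee
The function $Z^{(1)}_Q$ is given by tree graphs in the classical field of the source. It follows that a product of $m$ factors $\Theta$ contributes at order $\as^{m+1}$ or higher, and that order $\as^{m+1}$ comes entirely from $Z_Q^{(1)}$. At that order the last factor $e^{i\Theta\cdot T_a}$ in Eq.~\ref{e:expansion} can be replaced by one.

To find the classical field, take it along the single color direction $\lambda$. Then $W$ commutes with $\lambda\cdot t$, and the commutator terms in $\Theta$ and in the field equations drop out. The source in the amplitude is that of an Abelian charge $\lambda/2$ moving along $n$ at position $b$. It has no plus momentum and cannot radiate across the cut. With links ${\cal P}\exp(-ig\int A\cdot dx)$, its field is the shock wave
\be
gA^{\mu,c}_{\rm cl}(x)=-\frac{\as}{2}\,\lambda^c\,n^\mu\,\delta(x^+)\,u(x_T-b),\qquad
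u(y)=-4\pi\mu^{2\epsilon}\!\int\!\frac{d^{2-2\epsilon}l}{(2\pi)^{2-2\epsilon}}\frac{e^{il\cdot y}}{l^2}
=-\Gamma(-\epsilon)\,(\pi\mu^2y^2)^\epsilon .
\label{e:shock}
\ee
The conjugate amplitude contains the same field centered at $0$.

The tree graphs describe a splitting $j\to a+s$ in which the spectator $s$ crosses the cut. Their sum is gauge invariant, and all their lines carry plus momentum fraction $1$, $z$ or $1-z$. We can thus impose the light-cone gauge on the fluctuations without needing a prescription at zero plus momentum. Since also $n\cdot A_{\rm cl}=0$, we then have $\chi=\phi$, and the nonlinear vertices of $\Theta$ vanish because they contain only $n\cdot A$. The classical field couples only to the color charge density at $x^+=0$. It multiplies a parton at transverse position $y$ by an eikonal phase, and preserves its helicity and plus momentum~\cite{shock}.

The field $\chi$ annihilates $a$ at $x^+=0$, so the splitting must occur at $x^+<0$, where there is no classical field. It is described by the free light-front wave function. The spectator then crosses the shock and acquires the factor $\exp[\frac i2\as\,\lambda\cdot T_s\,u(y-b)]$. The active parton sits at the center of the shock, where $u(0)=0$ in dimensional regularization.\footnote{The value assigned to this self-interaction does not matter. It would conjugate $Q$ by $\exp(i\kappa\,\lambda\cdot T_a)$ for some constant $\kappa$. After differentiation, every term containing $\kappa$ involves $\sum_c[T_a^c,Q^{cc_2\ldots c_m}]$. By invariance of $Q$ this is a contraction of structure constants with a pair of symmetric indices, so it vanishes.} Together with the conjugate amplitude, the spectator phase involves only the finite combination
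\be
u(y-b)-u(y)\ \longrightarrow\ L\equiv\ln\frac{(y-b)^2}{y^2}\qquad(\epsilon\to0).
\ee

The normalization follows from $\lambda=0$. A massless splitting amplitude is linear in $k^\alpha/k^2$, where $k$ is the relative transverse momentum, and the lowest order correlator in momentum space is
\be
\frac{\as}{2\pi^2}\,P^{\alpha\beta}_{aj}(z)\,\frac{k^\alpha k^\beta}{k^4},\qquad
\tfrac12P^{\alpha\alpha}_{aj}(z)=P_{aj}(z).
\ee
The azimuthal average $P_{aj}$ is a matrix in the spins. Its components are the unpolarized, helicity and transversity splitting functions. In this normalization the unpolarized ones are
\be
P_{qq}=C_F\frac{1+z^2}{1-z},\quad
P_{qg}=\frac{z^2+(1-z)^2}{2},\quad
P_{gq}=C_F\frac{1+(1-z)^2}{z},\quad
P_{gg}=2N\frac{(1-z+z^2)^2}{z(1-z)} .
\ee
Let $S$ be the color tensor of the splitting, viewed as a map from $j$ to $a\otimes s$, and write $\langle X\rangle=\Tr(S^\dagger XS)/\Tr(S^\dagger S)$. Using $\int d^2k\,e^{ik\cdot y}k^\alpha/k^2=2\pi i\,y^\alpha/y^2$, we obtain at leading order in Eq.~\ref{e:counting}
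\be
Z_Q(\lambda)-Z_Q(0)=\frac{\as}{2\pi^2}\,P^{\alpha\beta}_{aj}(z)\sum_{m\geq1}\frac{1}{m!}\Big(\frac{i\as}{2}\Big)^m
\big\langle Q\otimes(\lambda\cdot T_s)^m\big\rangle\,J_m^{\alpha\beta},
\qquad
J_m^{\alpha\beta}=\int d^2y\,\frac{y^\alpha(y-b)^\beta}{y^2(y-b)^2}\,L^m .
\label{e:Z}
\ee
The singularities at $y=0$ and $y=b$ are integrable, and $L=\ord(|b|/|y|)$ at large $y$. The integrals thus converge absolutely, also for small nonzero $\epsilon$, which justifies setting $\epsilon=0$.

To evaluate them we regard $y$ and $b$ as complex numbers and substitute $v=(y-b)/y=\rho e^{i\varphi}$. Then $L=\ln\rho^2$ and $d^2y=|b|^2d^2v/|1-v|^4$. The four components of $J_m^{\alpha\beta}$ are contained in
\be
A_m=\int\frac{d^2y\;L^m}{\bar y\,(y-b)}=\int\frac{d^2v\;L^m}{v\,|1-v|^2},\qquad
B_m=\int\frac{d^2y\;L^m}{y\,(y-b)}=\frac{\bar b}{b}\int\frac{d^2v\;L^m}{v\,(1-\bar v)^2}.
\ee
The real and imaginary parts of $A_m$ give the trace and the antisymmetric part, and $B_m$ gives the symmetric traceless part. The series for $(1-\bar v)^{-2}$ contains the harmonics $e^{i\ell\varphi}$ with $\ell\leq0$ if $\rho<1$, and with $\ell\geq2$ if $\rho>1$. None of them compensates the factor $1/v$, so $B_m=0$. For $A_m$ the Poisson kernel gives
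\be
\int_0^{2\pi}\frac{d\varphi\;e^{-i\varphi}}{|1-\rho e^{i\varphi}|^2}=\frac{2\pi\min(\rho,1/\rho)}{|1-\rho^2|},
\qquad\mbox{hence}\qquad
A_m=\pi\int_{-\infty}^\infty\frac{dL\;L^m}{e^{|L|}-1}.
\ee
This is real, and vanishes for odd $m$. We conclude that
\be
J_m^{\alpha\beta}=\pi\,m!\,\zeta_{m+1}\,\delta^{\alpha\beta}\quad(m\ \mbox{even}),\qquad J_m^{\alpha\beta}=0\quad(m\ \mbox{odd}).
\label{e:J}
\ee
Differentiating Eq.~\ref{e:Z} now gives, for every even $m\geq2$,
\be
\Phi_m^{[U]}=\frac{\as}{\pi}\Big(\!-\frac{\as^2}{4}\Big)^{m/2}\zeta_{m+1}\,
\big\langle Q_{[U]}^{c_1\ldots c_m}\otimes T_s^{c_1}\cdots T_s^{c_m}\big\rangle\,P_{aj}(z)+\ord(\as^{m+2}).
\label{e:allm}
\ee
For commuting charges the series in $m$ is that of the Bethe-Maximon function ${\rm Re}\,\psi(1+i\nu)+\gamma_E=\zeta_3\nu^2-\zeta_5\nu^4+\ldots$, up to an overall sign.

Through order $\as^3$ only $\Phi_0$, $\Phi_1$ and $\Phi_2$ contribute to Eq.~\ref{e:series}. The term $\Phi_1$ would require a genuine multiloop calculation, but it is fixed by symmetry. For quarks the only invariant tensor $Q^c$ is $t^c$. For gluons there are two, the commutator and the anticommutator with $t^c$. These three tensors are those of the links $[+]$, $[+,+]$ and $[+,-]$. Interchanging the staples in these links multiplies $Q^{c_1\ldots c_m}$ by $(-1)^m$. For each of the three tensors, Eq.~\ref{e:PT} therefore states that the T-even projections of $\Phi_1+\Phi_3+\ldots$ vanish. Since $\Phi_3$ and the higher terms are $\ord(\as^4)$, so are the T-even projections of $\Phi_1$. By linearity this holds for every link. In particular, one-loop double emission, which at order $\as^3$ can occur only in $\Phi_0$ and $\Phi_1$, is accounted for.

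The link dependence of the T-even partonic correlators through order $\as^3$ is thus given by Eq.~\ref{e:allm} with $m=2$. It is finite for $\epsilon\to0$, and there is none at lower orders. The ultraviolet factor, the soft factor and the subtraction of collinear poles are all of the form $1+\ord(\as)$, so they do not change it. This establishes Eq.~\ref{e:main}, with
\be
\Delta^{[U]}_{aj}=X_j\big[Q_{[U]}\big]-X_j\big[Q_{[+]}\big],\qquad
X_j[Q]\equiv\big\langle Q^{cd}\otimes T_s^cT_s^d\big\rangle .
\label{e:Delta}
\ee
The result holds for $f_1$, $g_1$ and $h_1$, and for $f_1^g$ and $g_1^g$, each with its own splitting function. Flavor channels without a lowest order splitting receive no correction. Because $J_2^{\alpha\beta}$ does not depend on the direction of $b$, the twist-two coefficients of the rank two functions $h_{1T}^\perp$ and $h_1^{\perp g}$ are link independent through order $\as^3$.

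\section{Quark correlators in a nucleon target}

For quarks there are two symmetric invariant tensors, and we write
\be
Q^{cd}_{[U]}=C^{[U]}_{GG,1}\;t^{(c}t^{d)}+C^{[U]}_{GG,2}\;\frac2N\,\delta^{cd}.
\ee
By Eq.~\ref{e:expansion}, the link $W^\ell$ has $C_{GG,1}=(2\ell-1)^2$ and $C_{GG,2}=0$. Each factor $\Tr\,W^{\pm1}/N=1-\Theta^c\Theta^c/N+\ldots$ adds one unit to $C_{GG,2}$. The links $[\pm]$, $[\Box+]$ and $[(\Box)+]$ therefore have the factors $(1,0)$, $(9,0)$ and $(1,1)$. This is the normalization of Ref.~\cite{BBM}, so the two parts of $\Phi_2$ are the functions $\delta f_1^{(B1)}$ and $\delta f_1^{(B2)}$ in Eq.~\ref{e:BBM}.

On the splitting tensor, $T_a\cdot T_s$ takes the value $\tau=(C_j-C_a-C_s)/2$. The commutation relations give
\be
\big\langle T_a^{(c}T_a^{d)}\otimes T_s^cT_s^d\big\rangle=\tau^2+\frac N4\,\tau,\qquad
\big\langle\delta^{cd}\,T_s^cT_s^d\big\rangle=C_s .
\label{e:tau}
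\ee
For a parent quark $\tau=-N/2$ and $C_s=N$, and for a parent gluon $\tau=1/(2N)$ and $C_s=C_F$. The leading small-$b$ terms of the two functions are then
\bea
\delta\tilde f_1^{(B1)}&=&-\frac{\zeta_3\as^3}{4\pi}\left[\frac{N^2}{8}\,P_{qq}\otimes f_1^q+\frac{N^2+2}{8N^2}\,P_{qg}\otimes f_1^g\right],
\label{e:B1}\\
\delta\tilde f_1^{(B2)}&=&-\frac{\zeta_3\as^3}{4\pi}\left[2\,P_{qq}\otimes f_1^q+\frac{N^2-1}{N^2}\,P_{qg}\otimes f_1^g\right].
\label{e:B2}
\eea
The endpoint $z=1$ is treated in section~\ref{s:mom}. For the functions $\delta h_1^{(Bc)}$ of Ref.~\cite{BBM}, one drops the gluon terms and replaces $P_{qq}$ by $2C_Fz/(1-z)$ and $f_1^q$ by $h_1^q$. The fourfold gluonic pole functions $\delta\delta f_1$ were expected there to be smaller. At leading twist Eq.~\ref{e:allm} confirms this: they start at order $\zeta_5\as^5$.

For an active quark, $a\otimes r$ contains each irreducible representation $R$ once. The link of any process is then an average of the links for $H={\cal P}_R/d_R$, where ${\cal P}_R$ is the projector on $R$. The weights $\Tr({\cal P}_RH)$ are the fractions of the hard cross section in each channel. For $qq$ the projectors are the symmetrizer and the antisymmetrizer, and for $q\bar q$ they are the singlet projector and its complement. For $qg$, with gluon indices $e$ and $f$, they are
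\be
{\cal P}^{ef}_{3}=\frac{t^et^f}{C_F},\qquad
{\cal P}^{ef}_{15,\,\bar6}=\frac12\,\delta^{ef}\pm t^ft^e-\frac{t^et^f}{N\pm1}.
\label{e:proj}
\ee
Inserting the projectors into Eq.~\ref{e:link} and using the Fierz identity gives Table~\ref{t:q}. As a check, $H\propto1$ corresponds to the link $W_a\Tr\,W_r/d_r$, which requires
\be
\sum_R\frac{d_R}{d_ad_r}\,\Delta^{[R]}_{aj}=\frac{4\,C_rC_s}{N^2-1}.
\label{e:sumrule}
\ee
The entries satisfy this relation for every $r$ and $j$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|l|cc|cc}
\hline
$r$ & $R$ & link, up to normalization & $C_{GG,1}$ & $C_{GG,2}$ & $\Delta_{qq}$ & $\Delta_{qg}$\\
\hline
$\bar q$ & $1$ & $1$ & $1$ & $0$ & $0$ & $0$\\
$\bar q$ & $8$ & $3w^*W-1$ & $1$ & $9/8$ & $9/4$ & $1$\\
$q$ & $\bar3$ & $wW-W^2$ & $-3$ & $3/2$ & $-3/2$ & $13/18$\\
$q$ & $6$ & $wW+W^2$ & $3$ & $3/4$ & $15/4$ & $35/36$\\
$g$ & $3$ & $3w-W$ & $1$ & $9/8$ & $9/4$ & $1$\\
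$g$ & $\bar6$ & $(|w|^2-\frac12)W-w^*W^2-\frac12w$ & $-5$ & $27/8$ & $0$ & $25/12$\\
$g$ & $15$ & $(|w|^2-\frac54)W+w^*W^2-\frac14w$ & $17/5$ & $81/40$ & $27/4$ & $13/6$\\
\hline
\end{tabular}
\caption{Quark links and color factors for $N=3$, with $w=\Tr\,W$. Each link is to be divided by its value at $W=1$. The last two columns are $\Delta_{qq}=\frac98(C_{GG,1}-1)+2C_{GG,2}$ and $\Delta_{qg}=\frac{11}{72}(C_{GG,1}-1)+\frac89C_{GG,2}$. Antiquarks follow by charge conjugation.\label{t:q}}
\end{table}

\section{Gluon correlators in a nucleon target}

For gluons we regard $\chi$ and $\Theta$ as traceless $N\times N$ matrices. We need five tensors $E_i^{cd}$, which we specify through the action of $E_i^{cd}\Theta^c\Theta^d$ on $\chi$, with the result traced against $\chi^\dagger$. The spectator now has the same color representation as the parent, and
\be
X_j[E]=\frac{(E^{cd})_{ef}\,\Tr\big(T_j^eT_j^cT_j^dT_j^f\big)}{C_j\,d_j}.
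\ee
Evaluating the traces with the Fierz identity gives
\be
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
 & \mbox{action on }\chi & X_g & X_q,\ X_{\bar q}\\ \hline
E_1 & [\Theta,[\Theta,\chi]] & N^2/8 & N^2/8\\
E_2 & \{\Theta,\{\Theta,\chi\}\} & (N^2+8)/8 & (N^4-8N^2+24)/(8N^2)\\
E_3 & 2\,\Tr(\Theta^2)\,\chi & N & C_F\\
E_4 & 2\,\Tr(\Theta\chi)\,\Theta & 3N/4 & (N^2-2)/(4N)\\
E_5 & [\Theta,\{\Theta,\chi\}] & 0 & \mp(N^2-4)/8
\end{array}
\label{e:E}
\ee
where the upper sign is for a parent quark. The function that multiplies $E_i$ in the unpolarized correlator is
\be
\delta\tilde f_1^{g(Bi)}=-\frac{\zeta_3\as^3}{4\pi}\sum_jX_j[E_i]\;P_{gj}\otimes f_1^j .
\label{e:gluon}
\ee

Up to normalization, $E_1,\ldots,E_4$ are the four structures of Ref.~\cite{BBM}. That list needs two amendments. First, for $N=3$ its members obey
\be
E_1+3E_2=E_3+2E_4 .
\label{e:SU3}
\ee
To see this, take $\Theta={\rm diag}(\theta_1,\theta_2,\theta_3)$. On the off-diagonal element $\chi_{12}$ the relation reads $(\theta_1-\theta_2)^2+3\theta_3^2=2\,\Tr\,\Theta^2$, which holds for traceless $\Theta$. On diagonal $\chi$ it is the second variation of $\Tr\,\Theta^4=\frac12(\Tr\,\Theta^2)^2$. Both columns of Eq.~\ref{e:E} satisfy it. A related SU(3) identity among complete gluon operators was found in Ref.~\cite{CKS}. Second, general processes require $E_5$. It is independent of the other four, since it alone is antisymmetric in the colors of $\chi^\dagger$ and $\chi$.

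The gluon operators are built from $O_{\ell\ell'}=\Tr(\chi^\dagger W^\ell\chi W^{-\ell'})$, from traced loops, and from
\be
D=\Tr(\chi^\dagger W)\,\Tr(\chi W^\dagger)+\Tr(\chi^\dagger W^\dagger)\,\Tr(\chi W).
\ee
Relative to the halfway link, the exponent in $O_{\ell\ell'}$ is $i(\ell+\ell'-1)[\Theta,\cdot\,]+i(\ell-\ell')\{\Theta,\cdot\,\}$. Hence
\be
Q[O_{\ell\ell'}]=(\ell+\ell'-1)^2E_1+(\ell-\ell')^2E_2+2(\ell+\ell'-1)(\ell-\ell')E_5 .
\ee
Each factor $\Tr\,W^{\pm1}/N$ adds $2E_3/N$. The operator $D$ vanishes at $W=1$ and has $Q[D]=-8E_4$.

These rules give Table~\ref{t:g}. Its $gq$ rows follow from Eq.~\ref{e:proj}. The octet rows follow from hard amplitudes proportional to $f^{cde}$ and $d^{cde}$. The last two rows are what remains of the antisymmetrizer and the symmetrizer on $8\otimes8$. All entries satisfy Eq.~\ref{e:sumrule}. A general $H$ may also contain $8_a$--$8_s$ interference or unequal weights of $10$ and $\overline{10}$. These are odd under charge conjugation and add only a multiple of $E_5$, which Eq.~\ref{e:Q2} determines.

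\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{cc|l|ccc}
\hline
$r$ & $R$ & operator, up to normalization & $\Delta_{gg}$ & $\Delta_{gq}$ & $\Delta_{g\bar q}$\\
\hline
$q$ & $3$ & $O_{10}$ & $1$ & $-2/3$ & $-2/3$\\
$q$ & $\bar6$ & $wO_{11}-O_{21}-\frac12O_{10}$ & $0$ & $10/9$ & $-20/9$\\
$q$ & $15$ & $wO_{11}+O_{21}-\frac14O_{10}$ & $3$ & $10/9$ & $22/9$\\
$g$ & $1$ & $O_{00}$ & $0$ & $0$ & $0$\\
$g$ & $8_a$ & $w^*O_{10}+wO_{01}-D$ & $6$ & $1$ & $1$\\
$g$ & $8_s$ & $w^*O_{10}+wO_{01}+D-\frac43(O_{11}+O_{00})$ & $0$ & $-1$ & $-1$\\
$g$ & $10+\overline{10}$ & $(|w|^2-1)O_{11}-O_{22}-2\hat O_{8_a}$ & $3$ & $1$ & $1$\\
$g$ & $27$ & $(|w|^2-1)O_{11}+O_{22}-2\hat O_{8_s}-\frac14O_{00}$ & $20/3$ & $4$ & $4$\\
\hline
\end{tabular}
\caption{Gluon operators and color factors for $N=3$. Each operator is to be normalized to $\Tr(\chi^\dagger\chi)$ at $W=1$, and $\hat O_R$ denotes the normalized operator. The case $r=\bar q$ follows by charge conjugation.\label{t:g}}
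\end{table}

Two cases deserve mention. The dipole distribution ($O_{10}$) and the Weizs\"acker-Williams distribution ($O_{11}$)~\cite{smallx} differ at leading twist, without any saturation effect:
\be
\tilde f_1^{g[+,-]}-\tilde f_1^{g[+,+]}=-\frac{\zeta_3\as^3}{4\pi}\Big[P_{gg}\otimes f_1^g-\frac{N^2-3}{N^2}\,P_{gq}\otimes\sum_q\big(f_1^q+f_1^{\bar q}\big)\Big].
\ee
The operators $O_{21}$ and $O_{12}$ are the two orientations of the distribution ${\cal F}^{(3)}_{qg}$, which are identified in the small-$x$ basis of Ref.~\cite{BKK}. Their difference isolates $E_5$ and is generated by the valence quarks,
\be
\tilde f_1^{g}[O_{21}]-\tilde f_1^{g}[O_{12}]=\frac{\zeta_3\as^3}{4\pi}\,(N^2-4)\,P_{gq}\otimes\sum_q\big(f_1^q-f_1^{\bar q}\big).
\ee

\section{Gauge link dependence in momentum space\label{s:mom}}

Eq.~\ref{e:main} may seem to conflict with the cancellation found in Refs.~\cite{Henn,BFY}. We therefore repeat the transverse integration in momentum space at nonzero $\epsilon$, which also checks its value.

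In $2-2\epsilon$ dimensions the splitting wave function is proportional to $y^\alpha/(y^2)^{1-\epsilon}$. The shock multiplies it by $e^{i\nu u(y)}$, where $\nu$ is an eigenvalue of $\as\lambda\cdot T_s/2$. Every term in the expansion in $\nu$ is the gradient of a power of $y^2$, and the Fourier transform is proportional to
\be
\frac{k^\alpha}{k^2}\sum_{m\geq0}\frac{(i\nu\sigma)^m}{m!}\,h_m,\qquad
\sigma=-\Gamma(-\epsilon)\Big(\frac{4\pi\mu^2}{k^2}\Big)^{\epsilon},\qquad
h_m=\frac{\Gamma(1+m\epsilon)\,\Gamma(1-\epsilon)}{\Gamma(1-(m+1)\epsilon)} .
\label{e:mom}
\ee
For $m=1$, the process dependent part corresponds to $\nu\to\as\,T_r\cdot T_s$. This reproduces the factorization breaking part of the one-loop splitting amplitude to all orders in $\epsilon$, as given in Eq.~(2.30) of Ref.~\cite{BHNS}, where the incoming charge is ${\bf T}_2=-T_r$. We have not compared $m=2$ with the two-loop expressions of that reference.

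In $2\ln h_1-\ln h_2$ the terms of order $\epsilon$ and $\epsilon^2$ cancel, and the next one is $(-16+34)\,\zeta_3\epsilon^3/3=6\zeta_3\epsilon^3$. The term of order $\nu^2$ in the square of Eq.~\ref{e:mom} is thus
\be
\frac{\nu^2\sigma^2}{k^2}\,\big(h_1^2-h_2\big)=\frac{\nu^2}{k^2}\Big(\frac{\mu^2}{k^2}\Big)^{2\epsilon}\big[\,6\zeta_3\,\epsilon+\ord(\epsilon^2)\big].
\label{e:eps}
\ee
It vanishes in four dimensions for $k\neq0$, in agreement with Refs.~\cite{Henn,BFY}. However,
\be
\int d^{2-2\epsilon}k\;\frac{e^{ik\cdot b}}{(k^2)^{1+2\epsilon}}=\pi^{1-\epsilon}\Big(\frac{b^2}{4}\Big)^{3\epsilon}\frac{\Gamma(-3\epsilon)}{\Gamma(1+2\epsilon)}=-\frac{\pi}{3\epsilon}+\ord(1),
\ee
so Eq.~\ref{e:eps} contributes $-2\pi\zeta_3\nu^2$ in $b$ space. This equals $-\frac12\nu^2J_2^{\alpha\alpha}$, as it should. The term is not an artifact of dimensional regularization. In Eq.~\ref{e:Z} it arises from a convergent two-dimensional integral over distances of order $|b|$. Modifying the wave function at a hadronic distance changes it only by a power correction.

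There are three consequences. The first concerns the $p_T$-width. Its Bessel weighted version~\cite{Bessel}, used in Ref.~\cite{BBM}, is $-4\,\partial\tilde f_1/\partial b^2$. The right-hand side of Eq.~\ref{e:main} does not depend on $b$. At leading twist, the width and the $1/p_T^2$ tail are therefore the same for all links through order $\as^3$.

The second concerns the normalization. At $b=0$ one has $\Theta=0$, which is the formal sum rule $\int d^2p_T\,\delta f_1^{(Bc)}=0$ of Ref.~\cite{BBM}. It also shows that the effect is absent from quantities that are fully inclusive in $p_T$. But the limit $b\to0$ is not continuous at fixed order in $\as$. The integral up to a cutoff $\Lambda\gg\Lambda_{\rm QCD}$ is
\be
\int_{|p_T|<\Lambda}d^2p_T\;\delta f_1^{(Bc)}=\Lambda\int_0^\infty d|b|\;J_1(\Lambda|b|)\,\delta\tilde f_1^{(Bc)},
\ee
where $J_1$ is the Bessel function, whose integral is one. At order $\as^3$ the cut-off integrals are therefore given by Eqs.~\ref{e:B1} and \ref{e:B2}. They are not suppressed by a power of $\Lambda$.

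The third concerns evolution. For $j=a$ the splitting function behaves as $2C_a/(1-z)$, so Eq.~\ref{e:main} has a rapidity divergence that the soft factor of the staple does not remove. If we require the plus momentum crossing the cut to exceed $k_0^+$, then
\be
\frac{1}{1-z}\ \longrightarrow\ \frac{1}{(1-z)_+}+\delta(1-z)\ln\frac{xP^+}{k_0^+},
\ee
and this is how the convolutions above are to be read. The Collins-Soper kernel $\tilde K$ is the derivative of $\ln\tilde f_1$ with respect to $\ln P^+$ at fixed $x$ and $k_0^+$. At one loop this gives the usual $\tilde K=-(\as C_a/\pi)\ln(\mu^2b^2e^{2\gamma_E}/4)$. At three loops and leading twist we find
\be
\tilde K^{[U]}-\tilde K^{[+]}=-\frac{\zeta_3\as^3}{2\pi}\,C_a\,\Delta^{[U]}_{aa}+\ord(\as^4).
\label{e:CS}
\ee
The shift is $-3\zeta_3\as^3/(2\pi)$ for $q\bar q$ annihilation into an octet, and $-9\zeta_3\as^3/\pi$ for gluon fusion into an antisymmetric octet.

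One may remove the dependence on $k_0^+$ with a link dependent soft factor. Such a factor is independent of $P^+$ and leaves Eq.~\ref{e:CS} unchanged. It is also independent of $z$. If it preserves the agreement between links through order $\as^2$, it can change only the coefficient of $\delta(1-z)$ at order $\as^3$, and leaves Eq.~\ref{e:main} unchanged as well.

\section{Discussion and conclusions}

We have calculated the leading small-$b$ behavior of the functions that describe the process dependence of T-even TMDs of rank zero. They are nonzero, they are of leading twist, and they are determined by the ordinary collinear distributions. The first order at which they appear is $\as^3$. Adding Eq.~\ref{e:main} to the results of Refs.~\cite{N3LO,Zhu} gives the three-loop matching for the gauge link of any hard process, up to the choice of soft factor at $z=1$. For $h_1^{\perp g}$ the known coefficients apply without change.

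The effect is small. It amounts to shifting $\ln(\mu^2b^2)$ in the one-loop coefficient by $\zeta_3\as^2\Delta/2$, which is about $0.14$ for $\as=0.2$ and $\Delta=6$. It is nevertheless of the same order as the other three-loop terms. It is present in the octet channels of heavy quark pair production and in the channels of color singlet plus jet production. Third order resummation or $q_T$ subtraction for these processes therefore cannot take the universality of the collinear functions for granted.

Our results concern the TMDs as defined by their operators. They do not establish a factorization formula for hadronic collisions with colored final states, where color entanglement between the two hadrons is an additional obstacle~\cite{RM}. They also leave open whether the leading-twist $p_T$-width becomes link dependent at order $\as^4$. Finally, they do not determine the link dependence at hadronic values of $b$, for which the lattice study proposed in Ref.~\cite{BBM} is still needed.

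\end{document}
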